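\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tm}{\widetilde m}
\newcommand{\hatm}{\widehat m}
\newcommand{\hatX}{\widehat X}

\begin{document}

\title[Ergodicity with additive common noise: a short proof]
{A short proof of ergodicity for stochastic Fokker-Planck equations
with additive common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
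Delarue, Maillet and Tanr\'e proved that a finite-dimensional common noise
makes a confined mean field model exponentially ergodic, provided that the
particles are strongly attracted by their conditional mean and that the
idiosyncratic noise is small. We give a short, self-contained proof of their
theorem. A linear feedback on the conditional mean drives any two solutions
together, and Girsanov's theorem absorbs this feedback into the common noise.
The argument also shows that the idiosyncratic noise need not be small, that
the coefficients need not be differentiable, and that the exponential
dependence on the initial variance can be removed from the convergence
estimate.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 37A50, 60H10,
60H15, 60J25

\noindent\textbf{Keywords}: conditional McKean-Vlasov equations, common noise,
invariant measures, asymptotic coupling, Girsanov's theorem

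\tableofcontents

\section{Introduction}

The object of this paper is the measure-valued Markov process
$(m_t)_{t\ge0}$ that solves
\begin{equation}\label{eq:SPDE}
\dd_t m_t=\nabla\cdot\Bigl(\frac{\sigma^2+\sigma_0^2}{2}\nabla m_t
-m_t\,b(\cdot,m_t)\Bigr)\dd t-\sigma_0\nabla m_t\cdot\dd B^0_t
\end{equation}
on $\R^d$, for a drift of the form
\[
b(x,m)=G(x)+F\bigl(x-\mu_1(m)\bigr),
\qquad \mu_1(m):=\int_{\R^d}x\,m(\dd x).
\]
The measure $m_t$ is the law, given the Brownian motion $B^0$ (the
\emph{common noise}), of a particle
\begin{equation}\label{eq:MKV}
\dd X_t=b(X_t,m_t)\,\dd t+\sigma\,\dd B_t+\sigma_0\,\dd B^0_t,
\end{equation}
which also feels an independent Brownian motion $B$ (the \emph{idiosyncratic
noise}). The force $G$ confines the particle, and $F$ pulls it towards its
conditional mean.

\subsection{The equation without common noise}
For $\sigma_0=0$, the flow $(m_t)_{t\ge0}$ is deterministic, and its long-time
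behaviour depends on the shape of the forces. Uniformly convex potentials lead
to a single equilibrium \cite{CMV}. A double well combined with a linear
attraction leads to several equilibria when $\sigma$ is small
\cite{Dawson,HT}.

\subsection{The effect of the common noise}
The noise $B^0$ only translates $m_t$, so it acts in $d$ directions of an
infinite-dimensional space. Maillet \cite{Maillet} showed that it can
nevertheless restore uniqueness of the invariant measure when $\sigma=0$.
Delarue, Maillet and Tanr\'e \cite[Theorem~8]{DMT} then obtained uniqueness and
exponential convergence for small $\sigma>0$, assuming that the monotonicity
constant of $F$ exceeds the Lipschitz constant of $G$.

Their proof, the only one we know of, treats the conditional mean as a
perturbation of the diffusion $\dd Y_t=G(Y_t)\dd t+\sigma_0\dd B^0_t$. It uses
a regularised reflection coupling and the concave distance of Eberle
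\cite{Eberle}. The error terms are estimated by expanding $F$ and $G$, and are
absorbed by taking $\sigma$ small. Separate arguments construct an invariant
measure with an exponential moment and, through differential calculus on the
space of measures, show that invariant measures have finite second moments.

\subsection{Contribution of this paper}
We give a proof that needs none of these steps. Take two solutions $X$ and
$\hatX$ of \eqref{eq:MKV} with the same noises, and add to the drift of $\hatX$
a large multiple of the difference of their conditional means. The added term
contracts the means, while $F$ contracts the centred parts. A single $L^2$
estimate then shows that the two solutions approach each other exponentially
fast, for every path of $B^0$. Since the added term is the same for all
particles, it is a shift of $B^0$, and Girsanov's theorem removes it at a cost
that is bounded uniformly in time. Together with a second moment bound, this
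gives a contraction estimate for the semigroup, from which existence,
uniqueness and convergence all follow.

The tools are It\^o's formula, Gr\"onwall's lemma, Girsanov's theorem for a
bounded drift and basic properties of Wasserstein distances. No ergodic
theorem and no result of \cite{DMT} is used. The noise $B$ cancels in
$X-\hatX$, so the proof works for every $\sigma\ge0$. In particular it covers,
for strong attraction, the intermediate values of $\sigma$ left open in
\cite[Section~2.4]{DMT}.

\subsection{Further connections with the literature}
The method comes from the ergodic theory of degenerate stochastic PDEs.
Controlling finitely many unstable directions and paying for the control with
a Girsanov density is the \emph{asymptotic}, or \emph{generalised}, coupling
of Hairer \cite{Hairer} and Mattingly \cite{Mattingly}, developed further in
\cite{HMS,BKS}. The product of a truncated distance and a Lyapunov weight comes
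from the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{HMS}; see
also \cite{EGZ}. Working with test functions, centring them and tuning the
weight are ideas of Hairer and Mattingly \cite{HM}. What we add is the
observation that \eqref{eq:SPDE} has this structure, with the conditional mean
as the unstable part and with deterministic bounds on the control. These bounds
reduce the Harris argument to a direct computation. The elementary moment
bounds \eqref{eq:variance} and \eqref{eq:moment} have counterparts in
\cite[Section~3]{DMT}.

Among other works on common noise, Bao and Wang \cite{BW} prove exponential
contraction in dimension one for weak interactions, by reflection. Huang
\cite{Huang} obtains finite-time log-Harnack inequalities by a change of
measure acting on the idiosyncratic noise. Cardaliaguet and Jourdain \cite{CJ}
study regularisation by an additive common noise when the interaction goes
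through the conditional expectation. Gess, Gvalani and Martini \cite{GGM}
address restoration of uniqueness by a divergence-free transport noise.

\subsection{Organisation of the paper}
Section~\ref{sec:main} states the contraction estimate
(Proposition~\ref{prop:key}) and the main result (Theorem~\ref{th:main}).
Section~\ref{sec:theorem} deduces the theorem from the proposition, which is
proved in Section~\ref{sec:key}. The appendix recalls why \eqref{eq:SPDE} and
\eqref{eq:MKV} define the same process.

\subsection{Notation}
For a complete separable metric space $E$ and $p\in\{1,2\}$, $\cP_p(E)$ is the
set of probability measures on $E$ with a finite moment of order $p$, endowed
with the Wasserstein distance $W_p$. We use three standard facts
\cite[Chapters~4 and~6]{Villani}: optimal couplings exist; $\cP_p(E)$ is
complete and separable, and convergence in it implies weak convergence; and
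$W_1(P,Q)$ is the supremum of $\int\phi\,\dd(P-Q)$ over $1$-Lipschitz functions
$\phi$.

We abbreviate $\cP_p:=\cP_p(\R^d)$ and regard $\cP_2$ as a Borel subset of
$\cP_1$. For $m\in\cP_2$, we set
\[
\|m\|:=\Bigl(\int|x|^2m(\dd x)\Bigr)^{1/2},\qquad
v(m):=\frac12\iint|x-y|^2m(\dd x)m(\dd y).
\]
Thus $v(m)\le\|m\|^2$ is the variance of $m$, and
$W_1(m,\tm)\le W_2(m,\tm)\le\|m\|+\|\tm\|$.

\section{Main result: uniqueness for every idiosyncratic intensity}
\label{sec:main}

\subsection{Assumptions}
Throughout, $\sigma\ge0$ and $\sigma_0>0$, and the following two assumptions
are in force.

\begin{assumption}\label{A1}
The map $G:\R^d\to\R^d$ is Lipschitz continuous. There are $\ell\in\R$ and
$a,a_0>0$ such that, for all $x,y\in\R^d$,
\[
(x-y)\cdot(G(x)-G(y))\le\ell|x-y|^2,\qquad x\cdot G(x)\le a_0-a|x|^2.
\]
\end{assumption}

\begin{assumption}\label{A2}
The map $F:\R^d\to\R^d$ is $C_F$-Lipschitz continuous and $F(0)=0$. There is
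$\alpha_F>0$ such that $\gamma:=\alpha_F-\ell>0$ and, for all $x,y\in\R^d$,
\[
(x-y)\cdot(F(x)-F(y))\le-\alpha_F|x-y|^2.
\]
\end{assumption}

\subsubsection*{About the assumptions}
Both follow from the hypotheses of \cite[Theorem~8]{DMT}. There, $G$ is
$L_G$-Lipschitz and $F$ is as above with $\alpha_F>L_G$, so we may take
$\ell=L_G$. Confinement is expressed there by
\[
(x-y)\cdot(G(x)-G(y))\le-\frac{\sigma_0^2}{2}\kappa(|x-y|)|x-y|^2,
\qquad\limsup_{r\to\infty}\kappa(r)>0.
\]
Choose $r_0>0$ with $k:=\sigma_0^2\kappa(r_0)/2>0$. For $x\ne0$, cut the
segment $[0,x]$ into $\lfloor|x|/r_0\rfloor$ pieces of length $r_0$ and one
shorter piece. Summing the increments of $G$ gives
\[
\frac{x}{|x|}\cdot\bigl(G(x)-G(0)\bigr)\le-k(|x|-r_0)+L_Gr_0 .
\]
Multiplying by $|x|$ and using Young's inequality, we obtain
Assumption~\ref{A1} with $a=k/2$.

\subsection{Existence and uniqueness of solutions}\label{sec:construction}
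The $d$-dimensional Brownian motions $B^0$ and $B$ live on two filtered
probability spaces $(\Omega_0,\p_0)$ and $(\Omega_1,\p_1)$, and the initial
$\sigma$-field of $\Omega_1$ is atomless. We write $\E_0$, $\E_1$ and $\E$ for
the expectations under $\p_0$, $\p_1$ and $\p_0\otimes\p_1$, and
$\mathcal L_1$ for the law under $\p_1$.

Since the common noise is additive, \eqref{eq:MKV} can be solved one path at a
time. Let $\beta$ be a continuous path in $\R^d$ starting from $0$, and let
$X_0$ be an initial condition on $\Omega_1$ with law $m\in\cP_p$, where
$p\in\{1,2\}$. Consider on $\Omega_1$ the equation
\begin{equation}\label{eq:path}
X_t=X_0+\int_0^tb\bigl(X_s,\mathcal L_1(X_s)\bigr)\dd s
+\sigma B_t+\sigma_0\beta_t .
\end{equation}
The map $X\mapsto b(X,\mathcal L_1(X))$ is Lipschitz from $L^p(\p_1)$ to
itself, so Picard iteration gives a unique solution in $L^p(\p_1)$. Its law at
time $t$, denoted by $S_t(m,\beta)$, depends only on $m$ and
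$\beta|_{[0,t]}$. By Gr\"onwall's lemma,
\begin{equation}\label{eq:Feller}
W_p\bigl(S_t(m,\beta),S_t(\tm,\widetilde\beta)\bigr)
\le C_t\Bigl(W_p(m,\tm)+\sup_{s\le t}|\beta_s-\widetilde\beta_s|\Bigr).
\end{equation}
The solution of \eqref{eq:SPDE} starting from $m$ is $m_t=S_t(m,B^0)$; see
Appendix~\ref{app}. We denote its law by $P_t^m$ and put
$\sP_t\phi(m):=\E_0[\phi(m_t)]$. Uniqueness in \eqref{eq:path} gives
$S_{t+s}(m,\beta)=S_s(S_t(m,\beta),\beta_{t+\cdot}-\beta_t)$. Hence
$(\sP_t)_{t\ge0}$ is a Markov semigroup, both on $\cP_1$ and on $\cP_2$.

\subsection{Restoration of uniqueness}

\begin{definition}
A probability measure $P$ on $\cP_1$ is invariant if
$\int\sP_t\phi\,\dd P=\int\phi\,\dd P$ for all $t\ge0$ and all bounded
continuous $\phi:\cP_1\to\R$.
\end{definition}

Given constants $A,N\ge1$, we measure the gap between $m,\tm\in\cP_2$ by
\[
D(m,\tm):=\min\bigl(1,NW_2(m,\tm)\bigr)\,\bigl(2A+\|m\|+\|\tm\|\bigr).
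\]
We call $\phi:\cP_2\to\R$ \emph{$D$-Lipschitz} if
$|\phi(m)-\phi(\tm)|\le D(m,\tm)$ for all $m,\tm$. Such a function is
continuous and grows at most linearly in $\|m\|$. The key estimate is the
following.

\begin{proposition}\label{prop:key}
There exist $A,N\ge1$, $T>0$ and $\vartheta\in(0,1)$ such that every
$D$-Lipschitz function $\phi$ satisfies
\[
|\sP_T\phi(m)-\sP_T\phi(\tm)|\le\vartheta D(m,\tm),\qquad m,\tm\in\cP_2.
\]
\end{proposition}

It leads to the main result.

\begin{theorem}\label{th:main}
Under Assumptions~\ref{A1} and~\ref{A2}, for every $\sigma_0>0$ and every
$\sigma\ge0$, Equation~\eqref{eq:SPDE} has exactly one invariant measure
$\overline P$, and $\overline P\in\cP_2(\cP_2(\R^d))$. Moreover, there are
$C,\mathfrak c>0$ such that
\begin{equation}\label{eq:main}
\Bigl|\sP_t\phi(m)-\int\phi\,\dd\overline P\Bigr|
\le C\bigl(1+\|m\|\bigr)e^{-\mathfrak ct}
\end{equation}
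for all $t\ge0$, all $m\in\cP_2$ and all $\phi:\cP_2\to\R$ that are
$1$-Lipschitz for $W_2$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~8]{DMT}. That theorem asserts, for $\sigma$ below a
threshold, that there is a unique invariant measure
$\overline P\in\cP_2(\cP_2(\R^d))$ and that
\[
\Bigl|\sP_t\phi(m)-\int\sP_t\phi\,\dd\overline P\Bigr|
\le C\bigl(1+\|m\|\bigr)e^{\lambda v(m)^{1/2}}e^{-\mathfrak ct}
\]
for some $C,\lambda,\mathfrak c>0$ and all $\phi$ that are $1$-Lipschitz for
$W_1$. Such a $\phi$ is $1$-Lipschitz for $W_2$, and
$\int\sP_t\phi\,\dd\overline P=\int\phi\,\dd\overline P$ by invariance. So
\eqref{eq:main} gives this bound for every $\lambda\ge0$. For $m\notin\cP_2$
the right-hand side is infinite.
\end{remark}

\subsection{Discussion and example}
Take $d=1$, $F(x)=-\alpha x$ and $G=-V'$, with the double well
$V(x)=x^2/2-2\ln\cosh x$. Then $\ell=1$, and Theorem~\ref{th:main} applies for
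all $\alpha>1$, $\sigma\ge0$ and $\sigma_0>0$. The last condition cannot be
dropped: for $\sigma=\sigma_0=0$, the Dirac masses at the three critical
points of $V$ are stationary.

The constants $C$ and $\mathfrak c$ can be read off the proof. They depend only
on $d$, $\ell$, $a$, $a_0$, $\alpha_F$, $C_F$, $\sigma_0$ and an upper bound
for $\sigma$. We have not optimised them, and for small $\sigma$ reflection
coupling may well give a better numerical rate.

\section{Proof of Theorem~\ref{th:main}}\label{sec:theorem}

We first prove two moment estimates, which do not rely on
Proposition~\ref{prop:key}.

\subsection{First preliminary estimate: the variance}

\begin{lemma}\label{le:variance}
If $m_0=m\in\cP_2$, then, for every path of $B^0$,
\begin{equation}\label{eq:variance}
v(m_t)\le e^{-2\gamma t}v(m)+\frac{d\sigma^2}{2\gamma},\qquad t\ge0.
\end{equation}
Furthermore, every invariant measure $P$ satisfies $P(\cP_2)=1$.
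\end{lemma}

\begin{proof}
Let $m\in\cP_1$, fix the path $\beta=B^0$, and let $X,X'$ be independent copies
of the solution of \eqref{eq:path}, driven by $B$ and $B'$. Since
$(x-y)\cdot(b(x,m_t)-b(y,m_t))\le-\gamma|x-y|^2$, the difference $Y:=X-X'$
satisfies
\[
\dd|Y_t|^2\le\bigl(-2\gamma|Y_t|^2+2d\sigma^2\bigr)\dd t
+2\sigma Y_t\cdot\dd(B_t-B'_t).
\]
Given $(X_0,X_0')$, the process $Y$ has moments of all orders, because the
drift is Lipschitz in $x$. Therefore
\[
\E_1\bigl[|Y_t|^2\,\big|\,X_0,X'_0\bigr]
\le e^{-2\gamma t}|Y_0|^2+\frac{d\sigma^2}{\gamma}.
\]
For $m\in\cP_2$, taking expectations gives \eqref{eq:variance}.

For general $m\in\cP_1$, consider the bounded continuous function
$v_n(m):=\iint\min(|x-y|^2,n)\,m(\dd x)m(\dd y)$. The same inequality gives
\[
\sP_tv_n(m)\le\E_1\bigl[\min(e^{-2\gamma t}|Y_0|^2,n)\bigr]
+\frac{d\sigma^2}{\gamma}.
\]
Integrate against an invariant measure $P$ and let $t\to\infty$. By dominated
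convergence, $\int v_n\,\dd P\le d\sigma^2/\gamma$. Letting $n\to\infty$, we see
that $P$-almost every $m$ has finite variance.
\end{proof}

\subsection{Second preliminary estimate: the second moment}

\begin{lemma}\label{le:moment}
Let $\eta:=\min(a,\gamma)/2$. There is $K\ge1$ such that, for $m_0=m\in\cP_2$,
\begin{equation}\label{eq:moment}
\E_0\bigl[\|m_t\|^2\bigr]^{1/2}\le K\bigl(1+e^{-\eta t}\|m\|\bigr),
\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
As $|F(z)|\le C_F|z|$, Assumption~\ref{A1} and Young's inequality give
\[
2x\cdot b(x,m_t)\le2a_0-a|x|^2+\frac{C_F^2}{a}|x-\mu_1(m_t)|^2.
\]
Let $h(t):=\E[|X_t|^2]=\E_0[\|m_t\|^2]$. By It\^o's formula and
\eqref{eq:variance},
\begin{align*}
h'(t)&\le2a_0-ah(t)+\frac{C_F^2}{a}\E_0[v(m_t)]+d(\sigma^2+\sigma_0^2)\\
&\le-2\eta h(t)+C\bigl(1+e^{-2\gamma t}\|m\|^2\bigr),
\end{align*}
with $C$ independent of $t$ and $m$. Thus
$(e^{2\eta t}h(t))'\le Ce^{2\eta t}+Ce^{-\gamma t}\|m\|^2$, and we integrate
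from $h(0)=\|m\|^2$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: convergence.} Let $A,N,T,\vartheta$ be given by
Proposition~\ref{prop:key}. We have $W_2\le D$: if $NW_2(m,\tm)\le1$ this
follows from $A,N\ge1$, and otherwise from $W_2(m,\tm)\le\|m\|+\|\tm\|$. So if
$\phi$ is $1$-Lipschitz for $W_2$, then $\vartheta^{-n}\sP_{nT}\phi$ is
$D$-Lipschitz for every $n\ge0$, by induction. In particular,
\[
|\sP_{nT}\phi(\nu)-\sP_{nT}\phi(\widetilde\nu)|
\le\vartheta^n\bigl(2A+\|\nu\|+\|\widetilde\nu\|\bigr),
\qquad\nu,\widetilde\nu\in\cP_2.
\]
Let $s\ge t\ge0$ and $n:=\lfloor t/T\rfloor$. Integrating against
$P^m_{t-nT}(\dd\nu)P^{\delta_0}_{s-nT}(\dd\widetilde\nu)$ and using
\eqref{eq:moment}, we get
\begin{equation}\label{eq:Cauchy}
|\sP_t\phi(m)-\sP_s\phi(\delta_0)|\le\vartheta^n\bigl(2A+2K+K\|m\|\bigr)
\le C\bigl(1+\|m\|\bigr)e^{-\mathfrak ct},
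\end{equation}
where $\mathfrak c:=T^{-1}\ln(1/\vartheta)$ and $C:=2(A+K)/\vartheta$. For
$m=\delta_0$, this says that $(P_s^{\delta_0})_{s\ge0}$ is Cauchy in
$\cP_1(\cP_2)$ as $s\to\infty$. Call its limit $\overline P$. Letting
$s\to\infty$ in \eqref{eq:Cauchy} proves \eqref{eq:main}. By \eqref{eq:moment}
and weak convergence, $\int\|m\|^2\,\overline P(\dd m)\le K^2$, so
$\overline P\in\cP_2(\cP_2)$.

\emph{Step 2: invariance and uniqueness.} Let $\phi:\cP_1\to\R$ be bounded and
Lipschitz for $W_1$. Such functions determine probability measures on $\cP_1$.
By \eqref{eq:Feller}, $\sP_t\phi$ is also bounded and Lipschitz, so
\[
\int\sP_t\phi\,\dd\overline P=\lim_{s\to\infty}\sP_{s+t}\phi(\delta_0)
=\int\phi\,\dd\overline P.
\]
Hence $\overline P$ is invariant. If $P$ is any invariant measure, then
$P(\cP_2)=1$ by Lemma~\ref{le:variance}. By \eqref{eq:main} and dominated
convergence, $\int\phi\,\dd P=\int\sP_t\phi\,\dd P\to\int\phi\,\dd\overline P$
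as $t\to\infty$. Thus $P=\overline P$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

\subsection{Steering the conditional mean}
The next lemma represents the process started from $\tm$ as a process that
follows $(m_t)_{t\ge0}$ closely, weighted by a density $Z$. The bounds on $Z$
do not depend on the time horizon. From now on, we fix
\[
\Lambda:=\alpha_F+\frac{C_F^2}{2\gamma},\qquad
N:=\max\Bigl(1,\frac{\Lambda}{\sigma_0\sqrt\gamma}\Bigr).
\]

\begin{lemma}\label{le:steer}
Let $m,\tm\in\cP_2$ and $T>0$. Put $m_T=S_T(m,B^0)$ and $r:=NW_2(m,\tm)$. On
$\Omega_0$ there are a random measure $\hatm_T\in\cP_2$ and a random variable
$Z>0$ with $\E_0[Z]=1$ such that:
\begin{enumerate}
\item[(i)] $W_2(m_T,\hatm_T)\le e^{-\gamma T/2}W_2(m,\tm)$;
\item[(ii)] under the probability measure $Z\,\dd\p_0$, the law of $\hatm_T$ is
$P_T^{\tm}$;
\item[(iii)] $\E_0[Z^2]\le e^{r^2}$ and
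$\E_0|Z-1|\le2(1-e^{-r^2/2})^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(X_0,\hatX_0)$ be a $W_2$-optimal coupling of $m$ and $\tm$ on
$\Omega_1$, independent of $B$. Let $X$ solve \eqref{eq:MKV}, and let $\hatX$
solve
\[
\dd\hatX_t=b(\hatX_t,\hatm_t)\,\dd t+\Lambda\,\E_1[X_t-\hatX_t]\,\dd t
+\sigma\,\dd B_t+\sigma_0\,\dd B^0_t,
\qquad\hatm_t:=\mathcal L_1(\hatX_t).
\]
The drift is still Lipschitz on $L^2(\p_1)$, so Picard iteration gives a unique
solution for each path of $B^0$, and this solution is adapted. Set
\[
\Delta_t:=X_t-\hatX_t,\qquad e_t:=\E_1[\Delta_t],\qquad
s_t:=\E_1\bigl[|\Delta_t-e_t|^2\bigr]^{1/2},
\]
so that $\E_1[|\Delta_t|^2]=|e_t|^2+s_t^2$. Both noises cancel in $\Delta$:
\[
\frac{\dd}{\dd t}\Delta_t=G(X_t)-G(\hatX_t)+f_t-\Lambda e_t,
\]
where $f_t:=F(X_t-\E_1[X_t])-F(\hatX_t-\E_1[\hatX_t])$. The two arguments of
$F$ differ by $\Delta_t-e_t$, so Assumption~\ref{A2} gives
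\[
\E_1[\Delta_t\cdot f_t]=\E_1[(\Delta_t-e_t)\cdot f_t]+e_t\cdot\E_1[f_t]
\le-\alpha_Fs_t^2+C_F|e_t|s_t.
\]
By Assumption~\ref{A1}, the choice of $\Lambda$ and Young's inequality,
\begin{align*}
\frac12\frac{\dd}{\dd t}\E_1\bigl[|\Delta_t|^2\bigr]
&\le\ell\bigl(|e_t|^2+s_t^2\bigr)-\alpha_Fs_t^2+C_F|e_t|s_t-\Lambda|e_t|^2\\
&=-\gamma\bigl(|e_t|^2+s_t^2\bigr)+C_F|e_t|s_t-\frac{C_F^2}{2\gamma}|e_t|^2
\le-\frac\gamma2\,\E_1\bigl[|\Delta_t|^2\bigr].
\end{align*}
Hence, for every path of $B^0$,
\begin{equation}\label{eq:decay}
\E_1\bigl[|\Delta_t|^2\bigr]\le e^{-\gamma t}W_2(m,\tm)^2,\qquad t\ge0,
\end{equation}
which proves (i).

(ii) The process $u_t:=\Lambda e_t/\sigma_0$ is defined on $\Omega_0$, and is
continuous and adapted. By \eqref{eq:decay}, it is bounded and
$\int_0^\infty|u_t|^2\dd t\le r^2$. Define
\[
Z:=\exp\Bigl(-\int_0^Tu_t\cdot\dd B^0_t-\frac12\int_0^T|u_t|^2\dd t\Bigr),
\qquad\beta_t:=B^0_t+\int_0^tu_s\,\dd s.
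\]
By Girsanov's theorem, $\E_0[Z]=1$ and $\beta$ is a Brownian motion on $[0,T]$
under $Z\,\dd\p_0$. The equation for $\hatX$ is exactly \eqref{eq:path} for
this path $\beta$. Thus $\hatm_T=S_T(\tm,\beta)$, which proves (ii).

(iii) The variable $Z^2$ is the product of $\exp(\int_0^T|u_t|^2\dd t)$ and the
stochastic exponential of $-2\int_0^\cdot u_t\cdot\dd B^0_t$ at time $T$. The
latter has mean one, so $\E_0[Z^2]\le e^{r^2}$. By Jensen's inequality,
$\E_0[\sqrt Z]\ge\exp(\frac12\E_0[\ln Z])\ge e^{-r^2/4}$. By the
Cauchy-Schwarz inequality,
\begin{align*}
\bigl(\E_0|Z-1|\bigr)^2
&\le\E_0\bigl[(\sqrt Z-1)^2\bigr]\,\E_0\bigl[(\sqrt Z+1)^2\bigr]\\
&=4\bigl(1-\E_0[\sqrt Z]^2\bigr)\le4\bigl(1-e^{-r^2/2}\bigr).\qedhere
\end{align*}
\end{proof}

\subsection{The contraction estimate}
Distant initial conditions are handled by the moment bound alone, and the
remaining ones by Lemma~\ref{le:steer}. The constants $A$ and $T$ are chosen
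last.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{Step 1: normalisation.} Let $K$ and $\eta\le\gamma/2$ be as in
Lemma~\ref{le:moment}. Take $A\ge1$, and $T$ so large that
$\varepsilon:=e^{-\eta T}\le1/(4K)$. If $\phi$ is $D$-Lipschitz, then
\[
\phi(\nu)-A-\|\nu\|\le\phi(\widetilde\nu)+A+\|\widetilde\nu\|,
\qquad\nu,\widetilde\nu\in\cP_2.
\]
After subtracting from $\phi$ the supremum of the left-hand side, we may
therefore assume that
\begin{equation}\label{eq:centre}
|\phi(\nu)|\le A+\|\nu\|,\qquad\nu\in\cP_2.
\end{equation}
Fix $m,\tm\in\cP_2$ and write
\[
r:=NW_2(m,\tm),\qquad q:=\min(1,r),\qquad\Sigma:=\|m\|+\|\tm\|,
\]
so that $D(m,\tm)=q(2A+\Sigma)$.

\emph{Step 2: the case $W_2(m,\tm)\ge8K$.} Here $q=1$ and $\Sigma\ge8K$. By
\eqref{eq:centre} and \eqref{eq:moment},
\begin{equation}\label{eq:far}
\begin{split}
|\sP_T\phi(m)-\sP_T\phi(\tm)|&\le2A+2K+K\varepsilon\Sigma\\
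&\le2A+\frac\Sigma2\le\frac{A+2K}{A+4K}\,D(m,\tm).
\end{split}
\end{equation}

\emph{Step 3: the case $W_2(m,\tm)<8K$.} Put
\[
R:=8KN,\qquad H:=e^{R^2/2},\qquad
\theta:=\bigl(1-e^{-R^2/2}\bigr)^{1/2}\in\bigl(2^{-1/2},1\bigr).
\]
Then $r\le R$ and $r\le Rq$. Take $\hatm_T$ and $Z$ from Lemma~\ref{le:steer}.
Part (iii) yields
\begin{equation}\label{eq:Z}
\E_0[Z^2]^{1/2}\le H,\qquad\E_0[(Z-1)^2]^{1/2}\le HRq,\qquad
\E_0|Z-1|\le2\theta q.
\end{equation}
For the second bound we used $e^{r^2}-1\le r^2e^{r^2}$, and for the third, when
$r\le1$, we used $1-e^{-r^2/2}\le r^2/2$. By part (ii),
\[
\sP_T\phi(m)-\sP_T\phi(\tm)
=\E_0\bigl[(1-Z)\phi(m_T)\bigr]
+\E_0\bigl[Z\bigl(\phi(m_T)-\phi(\hatm_T)\bigr)\bigr]=:I_1+I_2.
\]
By \eqref{eq:centre}, the Cauchy-Schwarz inequality, \eqref{eq:Z} and
\eqref{eq:moment},
\[
|I_1|\le2\theta qA+HRq\,K(1+\varepsilon\Sigma)
\le\Bigl(\theta+\frac{HRK}{2A}+HRK\varepsilon\Bigr)D(m,\tm).
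\]
By part (i), $NW_2(m_T,\hatm_T)\le\varepsilon Rq$ and
$\|\hatm_T\|\le\|m_T\|+8K$. Since $\phi$ is $D$-Lipschitz, the same tools give
\begin{align*}
|I_2|&\le\varepsilon Rq\,\E_0\bigl[Z\bigl(2A+8K+2\|m_T\|\bigr)\bigr]\\
&\le\varepsilon RqH\bigl(2A+10K+2K\Sigma\bigr)
\le6HRK\varepsilon\,D(m,\tm),
\end{align*}
where the last inequality uses $A,K\ge1$. Altogether,
\begin{equation}\label{eq:near}
|\sP_T\phi(m)-\sP_T\phi(\tm)|
\le\Bigl[\theta+HRK\Bigl(\frac1{2A}+7e^{-\eta T}\Bigr)\Bigr]D(m,\tm).
\end{equation}

\emph{Step 4: conclusion.} The constants $\theta<1$, $H$, $R$ and $K$ depend
neither on $A$ nor on $T$. Choose $A$ and $T$ so large that the bracket in
\eqref{eq:near} is less than $1$. Then take for $\vartheta$ the larger of the
two factors in \eqref{eq:far} and \eqref{eq:near}.
\end{proof}

\appendix

\section{Identification of the solution of \eqref{eq:SPDE}}\label{app}

The correspondence between \eqref{eq:SPDE} and \eqref{eq:MKV} is standard (see
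\cite{LSZ} for general coefficients). We recall the argument for additive
noise. A solution of \eqref{eq:SPDE} is an adapted, weakly continuous process
in $\cP_1$, with first moments locally bounded in time, such that, for all
$\varphi\in C_c^\infty(\R^d)$,
\[
\dd\langle m_t,\varphi\rangle
=\Bigl\langle m_t,\,b(\cdot,m_t)\cdot\nabla\varphi
+\frac{\sigma^2+\sigma_0^2}{2}\Delta\varphi\Bigr\rangle\dd t
+\sigma_0\langle m_t,\nabla\varphi\rangle\cdot\dd B^0_t,
\]
where $\langle m,\varphi\rangle:=\int\varphi\,\dd m$. Applying It\^o's formula
to $\varphi(X_t)$ and taking $\E_1$ shows that $S_t(m_0,B^0)$ is a solution.

Conversely, let $(m_t)_{t\ge0}$ be a solution, and let $\nu_t$ be the image of
$m_t$ under $x\mapsto x-\sigma_0B^0_t$. Apply the It\^o-Wentzell formula to the
field $y\mapsto\langle m_t,\varphi(\cdot-y)\rangle$ at $y=\sigma_0B^0_t$. The
stochastic integrals cancel, as do the terms in $\sigma_0^2$. Using a countable
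dense family of test functions, we find that, almost surely,
\[
\partial_t\nu_t=\frac{\sigma^2}{2}\Delta\nu_t-\nabla\cdot(g_t\nu_t),
\qquad g_t(x):=b(x+\sigma_0B^0_t,m_t).
\]
Fix such a realisation. The superposition principle
\cite[Theorem~2.5]{Trevisan} states that a weakly continuous
probability-valued solution of this linear equation with
$\int_0^T\langle\nu_t,|g_t|\rangle\dd t<\infty$ is, on $[0,T]$, the flow of
marginal laws of a weak solution of
$\dd Y_t=g_t(Y_t)\dd t+\sigma\dd B_t$. The integrability condition holds
because $g$ grows linearly. As $g$ is Lipschitz in $x$, the solution $Y$ is
unique in law and can be built on $\Omega_1$. Then $Y_t+\sigma_0B^0_t$ has law
$m_t$ and solves \eqref{eq:path} with $\beta=B^0$. Hence $m_t=S_t(m_0,B^0)$.

\end{document}
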